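\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\br}{\operatorname{br}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title{Almost commuting Hamiltonians and dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The classical counterpart of Halmos's problem on almost commuting matrices asks whether two bounded functions with small Poisson bracket on a closed symplectic manifold $M$ are uniformly close to two Poisson commuting functions. Zapolsky proved this for surfaces. We settle all remaining cases: the answer is positive if and only if $\dim M\le 2$. In every higher dimension there are pairs of norm one with arbitrarily small bracket for which no commuting pair is a better approximation than zero. The proof parallels the method by which Enders and Shulman bound the dimension in the matrix problem. We give applications to $C^0$-commuting functions and to tuples subject to relations.
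\end{abstract}

\maketitle

\section{Introduction}

Halmos \cite{Halmos} asked whether two Hermitian contractions with small commutator are always close to two commuting Hermitian matrices, uniformly in their size. Lin \cite{Lin} proved that they are. In classical mechanics, observables are functions on a symplectic manifold and the commutator is replaced by the Poisson bracket. Halmos's question then takes the following form, which to our knowledge originates with Polterovich (see \cite{Zapolsky}, and \cite{PR} for background). Here $\|\cdot\|$ is the supremum norm.

\medskip

{\it Let $M$ be a closed symplectic manifold. Given $\varepsilon>0$, is there $\delta>0$ such that any $F,G\in C^\infty(M)$ with
$$\|F\|\le 1,\quad \|G\|\le 1\quad\text{and}\quad \|\{F,G\}\|\le\delta$$
are within $\varepsilon$ of two smooth functions whose Poisson bracket vanishes?}

\medskip

Although the bracket involves derivatives, it is closely tied to the supremum norm. Cardin and Viterbo \cite{CV} showed that a smooth pair which is a uniform limit of pairs with brackets tending to zero must commute. Entov and Polterovich \cite{EP} showed that $\|\{F,G\}\|$ is lower semicontinuous under uniform convergence. Buhovsky, Entov and Polterovich \cite{BEP} then studied how far a given pair must be moved to reduce its bracket by a given amount. They obtained lower bounds from symplectic quasi-states and from holomorphic curves; see also \cite{EGM}.

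The question itself was answered for surfaces by Zapolsky \cite{Zapolsky}. His proof rests on the fact that, in dimension two, the bracket controls the area of the image of $(F,G)$. This is no longer so in higher dimensions, and we know of no previous answer for any closed manifold of dimension at least four. The table compares the matrix problem with the classical one.

\begin{center}
\begin{tabular}{||l|c|l||}
\hline
Almost commuting objects & Near commuting ones? & Reference\\
\hline\hline
Two Hermitian matrices & Yes & \cite{Lin}\\
\hline
Three Hermitian matrices & No & \cite{Voiculescu}, \cite{Davidson}\\
\hline
Matrices with the relations & Exactly when $\dim X\le2$ & \cite{ES}\\
of a finite CW-complex $X$ & and $H^2(X;\Q)=0$ & \\
\hline
Two functions on a closed surface & Yes & \cite{Zapolsky}\\
\hline
\end{tabular}
\end{center}

\medskip

Lin's theorem might suggest a positive answer in general. It turns out that Zapolsky's case is the only one.

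\medskip

\noindent{\bf Main theorem.} Let $M$ be a closed symplectic manifold. Almost commuting pairs of functions on $M$ are close to commuting pairs if and only if $\dim M\le2$.

\medskip

The failure is as strong as it can be. The bracket of any pair of norm one can be multiplied by $(1-d)^2$ at the cost of moving the pair by $d$: simply multiply both functions by $1-d$. For our examples essentially nothing better is possible.

\medskip

\noindent{\bf Theorem \ref{necessity}.} Let $\dim M\ge4$, let $U\subset M$ be open and nonempty, and let $\delta,\eta>0$. There are $F,G\in C_c^\infty(U)$ with $\|F\|=\|G\|=1$ and $\|\{F,G\}\|\le(1+\eta)\delta$ such that
$$\|\{F',G'\}\|\ge(1-d)^2\delta$$
whenever $F',G'\in C^\infty(M)$ and $d=\max(\|F-F'\|,\|G-G'\|)<1$.

\medskip

The strategy resembles that of Enders and Shulman \cite[Section 4.2]{ES}. A cube has no cohomology, and yet three almost commuting Hermitian matrices are obstructed. Their explanation has three parts. The approximation property is inherited by closed subsets; large dimension produces a subset with nonzero cohomology; and on that subset there is an obstruction which the ambient space does not see.

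Our proof has three analogous steps, with a Darboux ball in the role of the cube. In dimension $2n\ge 4$ every ball contains a copy of
$$(\text{a rectangle of arbitrarily large area})\times(\text{a thin neighbourhood of }\T^{n-1}\text{ in }T^*\T^{n-1}).$$
The large area makes the bracket small. A commuting approximation would yield a deformation of the symplectic form supported in this subset. We can therefore forget $M$ and carry out the deformation in $\R^2\times T^*\T^{n-1}$, where the first cohomology of the torus survives. There it produces a closed exact Lagrangian submanifold, contrary to a theorem of Gromov \cite{Gromov}.

Two of the ingredients are known. Deforming $\omega$ by a multiple of $dF\wedge dG$ is an idea of \cite{BEP}, where it gives lower bounds for brackets, in particular on products of a surface with a cotangent bundle. Proposition \ref{obstruction} is a version of that argument. Placing long thin domains in a small ball is a standard device in symplectic embedding problems \cite{Schlenk}. What is new is the passage to a subset, which lets the obstruction from the noncompact model act inside every manifold.

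As applications, we show that the same pairs are far from all $C^0$-commuting pairs of continuous functions (Corollary \ref{continuous}), and we obtain a classical analogue of the third row of the table.

\medskip

\noindent{\bf Theorem \ref{relations}.} A finite CW-complex $X\subset\R^k$ is Poisson stable over a closed symplectic manifold $M$ if and only if $\dim M\le2$ or $\dim X\le1$.

\medskip

Section 2 fixes notation and recalls Gromov's theorem. The subsets are constructed in Section 3, and the main theorem is proved in Section 4. Section 5 contains the applications, together with a second proof in dimension four that uses only cohomology.

\section{Preliminaries}

\subsection{Poisson stability}
Let $(M,\omega)$ be a symplectic manifold of dimension $2n$. We normalize the Poisson bracket by
\begin{equation}\label{bracket}
\{F,G\}\,\omega^n=n\,dF\wedge dG\wedge\omega^{n-1}.
\end{equation}
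We give $\R^k$ the maximum norm. For a smooth map $\Phi=(F_1,\dots,F_k)\colon M\to\R^k$ put
$$\|\Phi\|=\max_i\|F_i\|,\qquad \br(\Phi)=\max_{i,j}\|\{F_i,F_j\}\|.$$
We call $\Phi$ \emph{commuting} if $\br(\Phi)=0$. For smooth $u,v\colon\R^k\to\R$ the chain rule gives
\begin{equation}\label{chain}
\{u\circ\Phi,v\circ\Phi\}=\sum_{i,j}(\partial_iu\,\partial_jv)(\Phi)\,\{F_i,F_j\}.
\end{equation}
In particular, smooth functions of a commuting map commute.

\begin{definition}
A closed symplectic manifold $M$ is {\bf $k$-stable} if for every $\varepsilon>0$ there is $\delta>0$ such that each smooth $\Phi\colon M\to\R^k$ with $\|\Phi\|\le1$ and $\br(\Phi)\le\delta$ satisfies $\|\Phi-\Psi\|\le\varepsilon$ for some commuting $\Psi$.
\end{definition}

\subsection{The model space}
Let $n\ge2$ and $\T=\R/2\pi\Z$. Put
$$V=\R^2\times\T^{n-1}\times\R^{n-1},$$
with coordinates $(t,s,q,p)$. For $a,b>0$ let
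$$\alpha=a\,s\,dt+b\sum_{j=1}^{n-1}p_j\,dq_j,\qquad
\omega_{a,b}=d\alpha=a\,ds\wedge dt+b\sum_{j=1}^{n-1}dp_j\wedge dq_j.$$
Rescaling $s$ and $p$ identifies $(V,\alpha)$ with $T^*(\R\times\T^{n-1})$ and its canonical $1$-form. Since $V\cong\T^{n-1}\times\R^{n+1}$ and $n+1\ge3$, the Poincar\'e lemma for compactly supported de Rham cohomology gives
\begin{equation}\label{vanishing}
H^1_c(V)=H^2_c(V)=0.
\end{equation}

A Lagrangian submanifold of a cotangent bundle is \emph{exact} if the canonical $1$-form restricts to an exact form on it. The following is the only deep result that we use.

\begin{theorem}[Gromov {\cite[Section 2.3]{Gromov}}]\label{gromov}
Let $Q$ be a closed manifold. Every closed exact Lagrangian submanifold of $T^*Q$ meets the zero section.
\end{theorem}

\begin{corollary}\label{noexact}
There is no closed exact Lagrangian submanifold in $(V,\alpha)$.
\end{corollary}

\begin{proof}
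Suppose $L$ is one. The translation $s\mapsto s+C$ changes $\alpha$ by the exact form $aC\,dt$, so we may assume that $s>0$ on $L$. For large $C'$ we have $|t|<C'$ on $L$. Then $L$ is a closed exact Lagrangian submanifold of $T^*\big((\R/2C'\Z)\times\T^{n-1}\big)$ that misses the zero section.
\end{proof}

\section{Auxiliary geometric results}

In this section $M$ is a symplectic manifold of dimension $2n\ge4$, and $U\subset M$ is a nonempty open set.

\subsection{Long boxes}
One side of a box may be arbitrarily long, provided that there is another direction in which the box is thin.

\begin{lemma}\label{box}
For every $a>0$ there is $b>0$ such that the cube $(-8,8)^{2n}$ with the form
$$a\,ds\wedge dt+b\sum_{j=1}^{n-1}dy_j\wedge dx_j$$
embeds symplectically into $U$.
\end{lemma}

\begin{proof}
By Darboux's theorem we may assume that
$$U=(\Delta\times\Delta)\times(-R,R)^{2n-4}\subset T^*\R^2\times\R^{2n-4}$$
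for some $R>0$. Here $\Delta$ is the open Euclidean disc of radius $R$, taken once in the base and once in the fibre.

Put $\ell=256a/R$. Choose a smooth embedded curve $\gamma\colon[-\ell,\ell]\to\Delta$ of unit speed, for instance a spiral, and let $\nu$ be its unit normal. The map
$$e(t',x')=\gamma(t')+x'\nu(t')$$
has orthogonal derivative along $x'=0$. So for small $\kappa\in(0,R/4)$ it embeds $(-\ell,\ell)\times(-\kappa,\kappa)$ into $\Delta$, with $\|(De)^{-1}\|\le2$. Its cotangent lift
$$(t',x';s',y')\longmapsto\big(e(t',x');\,((De)^{T})^{-1}(s',y')\big)$$
is a symplectic embedding. It takes values in $\Delta\times\Delta$ when $|s'|,|y'|<R/4$.

Now substitute
$$t'=\frac{32a}{R}\,t,\qquad s'=\frac{R}{32}\,s,\qquad (x',y')=\frac{\kappa}{8}(x_1,y_1),$$
and use $\frac\kappa8(x_j,y_j)$, $j\ge2$, as the remaining coordinates. This gives the embedding with $b=(\kappa/8)^2$.
\end{proof}

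\subsection{Subsets that contain a torus}
Let
$$B=\{(t,s,q,p)\in V:\ |t|<8,\ |s|<8,\ |p_j|<8\text{ for all }j\}.$$
The inclusion $B\subset V$ is a homotopy equivalence, so $H^1(B;\R)\cong\R^{n-1}$.

\begin{theorem}\label{subset}
For every $a>0$ there is $b>0$ such that $(B,\omega_{a,b})$ embeds symplectically into $U$.
\end{theorem}

\begin{proof}
The formulas
$$y_j=\sqrt{2(p_j+9)}\,\cos q_j,\qquad x_j=\sqrt{2(p_j+9)}\,\sin q_j$$
embed $\T\times(-8,8)$ into $(-8,8)^2$ and pull $dy_j\wedge dx_j$ back to $dp_j\wedge dq_j$. Compose with the embedding of Lemma \ref{box}.
\end{proof}

\section{Poisson stability of symplectic manifolds}

\begin{theorem}[{\bf Main theorem}]\label{main}
Let $M$ be a closed symplectic manifold and let $k\ge2$. Then $M$ is $k$-stable if and only if $\dim M\le2$.
\end{theorem}

There is nothing to prove in dimension zero. Surfaces are treated in Theorem \ref{sufficiency}. Necessity follows from Theorem \ref{necessity}, after adding $k-2$ zero functions to the pair constructed there.

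\subsection{Sufficiency}
For pairs, the next result is due to Zapolsky \cite{Zapolsky}. His idea applies equally to tuples, and we include the proof for completeness.

\begin{theorem}\label{sufficiency}
Let $M$ be a closed symplectic surface, let $\Phi=(F_1,\dots,F_k)$ be smooth, and let $\varepsilon>0$ satisfy
$$\varepsilon^2>\sum_{i<j}\int_M|\{F_i,F_j\}|\,\omega.$$
Then there is a commuting $\Psi$ with $\|\Phi-\Psi\|\le\varepsilon$.
\end{theorem}

\begin{proof}
Let $K_{ij}$ be the image of $(F_i,F_j)$ in $(\R/\varepsilon\Z)^2$. It is compact, and by the area formula its area is at most $\int_M|\{F_i,F_j\}|\,\omega$. Hence the points $c\in(\R/\varepsilon\Z)^k$ with $(c_i,c_j)\in K_{ij}$ for some $i<j$ form a set of normalized measure less than one. Choose $c$ outside this set. Then choose open arcs $J_i\ni c_i$ such that $J_i\times J_j$ misses $K_{ij}$ for all $i<j$.

Let $u_i\colon\R\to\R$ be a smooth nondecreasing function that fixes all points lying over $c_i$, and whose derivative vanishes at all points not lying over $J_i$. Then $|u_i(x)-x|\le\varepsilon$ for all $x$. At each point of $M$, at most one of the functions $u_i\circ F_i$ has nonzero differential. So $\Psi=(u_i\circ F_i)_i$ is commuting.
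\end{proof}

\subsection{Necessity}
The first lemma allows us to pass to a subset. Its hypotheses concern only a neighbourhood of $W$, so the manifold $N$ need not be the one on which $\Psi$ was originally defined.

\begin{lemma}\label{localization}
Let $W$ be a compact subset of a symplectic manifold $(N,\omega)$ of dimension $2n$. Let $\Psi=(F',G')$ be smooth near $W$, and suppose that $\max(|F'|,|G'|)\ge c>0$ on $\partial W$. For $\rho\in C_c^\infty((-c,c)^2)$ put
$$\Omega=\rho(\Psi)\,dF'\wedge dG'\ \text{ on }W,\qquad \Omega=0\ \text{ on }N\setminus W.$$
Then $\Omega$ is a smooth closed form with compact support in the interior of $W$. For all $\tau\in\R$ we have
$$(\omega-\tau\Omega)^n=\big(1-\tau\rho(\Psi)\{F',G'\}\big)\,\omega^n\quad\text{on }W.$$
\end{lemma}

\begin{proof}
The compact set $W\cap\Psi^{-1}(\supp\rho)$ misses $\partial W$. So $\Omega$ is smooth, with support as stated. It is closed because near each point it is either zero or the pullback of a $2$-form on $\R^2$. For the same reason $\Omega\wedge\Omega=0$. The formula now follows from \eqref{bracket}.
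\end{proof}

Next we define the pair in the model space. Fix $\eta>0$, and choose smooth functions $\lambda\colon\R\to[-1,1]$ and $\chi\colon\R\to[0,1]$ with
$$\supp\lambda\subset(-3,3),\qquad\lambda(\pm1)=\pm1,\qquad\|\lambda'\|^2\le1+\eta,$$
$$\supp\chi\subset(-8,8),\qquad\chi=1\text{ on }[-7,7].$$
Write $r=(t^2+\sum_jp_j^2)^{1/2}$, and define on $V$
\begin{equation}\label{pair}
f=\lambda(s)\chi(r),\qquad g=\lambda(r-4)\chi(s),\qquad W=\{|s|\le1,\ 3\le r\le5\}.
\end{equation}
The set $W$ is compact and is contained in $B$.

\begin{lemma}\label{model}
The functions $f,g$ belong to $C_c^\infty(B)$ and have norm one. On $W$ we have $f=\pm1$ where $s=\pm1$, and $g=\pm1$ where $r=4\pm1$. For all $a,b>0$, the bracket with respect to $\omega_{a,b}$ satisfies
$$\|\{f,g\}\|\le(1+\eta)/a.$$
\end{lemma}

\begin{proof}
Both $\chi(r)$ and $\lambda(r-4)$ are constant near $r=0$, so $f$ and $g$ are smooth. The statements on supports and values are immediate. Neither function depends on $q$, so
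$$\{f,g\}=a^{-1}(\partial_sf\,\partial_tg-\partial_tf\,\partial_sg),$$
whatever the value of $b$. The second product contains the factor $\lambda(s)\chi'(s)$, which is zero. The first equals $\lambda'(s)\lambda'(r-4)\chi(r)\chi(s)\,t/r$, and its absolute value is at most $1+\eta$.
\end{proof}

\begin{proposition}\label{obstruction}
Give $V$ the form $\omega=\omega_{a,b}$. Let $F',G'$ be smooth near $W$, and suppose that $|F'-f|\le d$ and $|G'-g|\le d$ on $W$, where $d<1$. Then
$$\max_W|\{F',G'\}|\ge(1-d)^2/a.$$
\end{proposition}

\begin{proof}
Put $c=1-d$, $\Psi=(F',G')$ and $m=\max_W|\{F',G'\}|$. Suppose that $m<c^2/a$. We will construct a closed exact Lagrangian submanifold of $V$.

\begin{enumerate}
\item \emph{The deformation.} By Lemma \ref{model}, on $W$ we have
\begin{equation}\label{faces}
\pm F'\ge c\ \text{ where }s=\pm1,\qquad \pm G'\ge c\ \text{ where }r=4\pm1.
\end{equation}
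The square $(-c,c)^2$ has area $4c^2>4am$. So there is a nonnegative $\rho\in C_c^\infty((-c,c)^2)$ with
$$\int\rho=1\qquad\text{and}\qquad 4am\,\|\rho\|<1.$$
Let $\Omega$ be the form on $N=V$ given by Lemma \ref{localization}. Then $\omega_\tau=\omega-\tau\Omega$ is symplectic for $0\le\tau\le4a$. By \eqref{vanishing}, $\Omega=d\beta$ for a compactly supported $1$-form $\beta$ on $V$.

\item \emph{The flux through a rectangle.} Let $Q=\{3\le t\le5,\ |s|\le1\}\subset\R^2$, oriented by $ds\wedge dt$. We regard $Q$ as a subset of $W$ by setting $q=0$ and $p=0$, so that $r=t$ on $Q$. By \eqref{faces}, the straight-line homotopy from $\Psi|_Q$ to the map $(s,t-4)$ keeps $\partial Q$ outside $(-c,c)^2$. Stokes's theorem gives
$$\int_Q\Omega=\int_Q\rho(s,t-4)\,ds\wedge dt=1.$$

\item \emph{A Lagrangian torus.} Let $K$ be the projection to the $(t,s)$-plane of $\supp\Omega\cap\{p=0,\ t>0\}$. It is a compact subset of the interior of $Q$. Choose a smooth closed disc $D$ in the interior of $Q$ whose interior contains $K$. Put
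$$L=\partial D\times\T^{n-1}\times\{0\},\qquad\tau_0=\int_D\omega\in(0,4a).$$
The torus $L$ is Lagrangian for $\omega$ and misses $\supp\Omega$. Hence it is Lagrangian for $\omega_{\tau_0}$, and the form $\theta=(\alpha-\tau_0\beta)|_L$ is closed.

\item \emph{The form $\theta$ is exact.} By step (2),
$$\int_{\partial D}\theta=\int_D\omega-\tau_0\int_D\Omega=0.$$
Let $z_0$ be a point of $\partial D$ at which $s$ is maximal. Let $\gamma_j$ be the $j$-th coordinate circle in $\{z_0\}\times\T^{n-1}\times\{0\}$. The form $\alpha$ vanishes on $\gamma_j$. Move $\gamma_j$ in the positive $s$-direction until it leaves the support of $\beta$. The ray traced by $z_0$ misses $K$, so $\Omega$ vanishes on the cylinder swept out by $\gamma_j$. Thus $\int_{\gamma_j}\beta=0$. The loops $\partial D,\gamma_1,\dots,\gamma_{n-1}$ generate $H_1(L)$, so all periods of $\theta$ vanish.

\item \emph{Moser's argument.} For $0\le\tau\le\tau_0$, define a vector field $Y_\tau$ by $\iota_{Y_\tau}\omega_\tau=\beta$. It has compact support, so it generates an isotopy $\varphi_\tau$ of $V$. We have
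$$\frac{d}{d\tau}\varphi_\tau^*\omega_\tau=\varphi_\tau^*(d\beta-\Omega)=0.$$
Put $\varphi=\varphi_{\tau_0}$. The form $\varphi^*(\alpha-\tau_0\beta)-\alpha$ is closed and compactly supported, so it is exact by \eqref{vanishing}. By step (4), $\alpha$ therefore restricts to an exact form on the $n$-torus $\varphi^{-1}(L)$.
\end{enumerate}
So $\varphi^{-1}(L)$ is a closed exact Lagrangian submanifold of $(V,\alpha)$. This contradicts Corollary \ref{noexact}.
\end{proof}

\begin{theorem}\label{necessity}
Let $M$ be a symplectic manifold with $\dim M\ge4$, let $U\subset M$ be open and nonempty, and let $\delta,\eta>0$. There are $F,G\in C_c^\infty(U)$ with $\|F\|=\|G\|=1$ and $\|\{F,G\}\|\le(1+\eta)\delta$ such that
$$\|\{F',G'\}\|\ge(1-d)^2\delta$$
whenever $F',G'\in C^\infty(M)$ and $d=\max(\|F-F'\|,\|G-G'\|)<1$. In particular, the distance from $(F,G)$ to the set of commuting pairs equals $1$.
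\end{theorem}

\begin{proof}
Put $a=1/\delta$. Theorem \ref{subset} gives $b>0$ and a symplectic embedding $\iota\colon(B,\omega_{a,b})\to U$. Let $F=f\circ\iota^{-1}$ and $G=g\circ\iota^{-1}$, extended by zero. Lemma \ref{model} gives the bounds on $F$, $G$ and $\{F,G\}$.

Given $F'$ and $G'$, apply Proposition \ref{obstruction} to $F'\circ\iota$ and $G'\circ\iota$, which are defined on the neighbourhood $B$ of $W$. This yields the inequality. It shows that no commuting pair is at distance less than $1$ from $(F,G)$, and the zero pair is at distance $1$.
\end{proof}

\begin{remark}
The proof of Proposition \ref{obstruction} cannot be run in $M$. There the circles $\gamma_j$ bound discs of small positive area, which the deformation does not change, so $L$ does not become exact. These discs leave $\iota(B)$, and they disappear once we regard $W$ as a subset of $V$.
\end{remark}

The gradients of our functions are unbounded as $\delta\to0$. This leaves the following variant open.

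\begin{question}
Are almost commuting pairs close to commuting pairs if one imposes a uniform bound on their Lipschitz constants?
\end{question}

\section{Further applications}

\subsection{Continuous functions}
Following Cardin and Viterbo \cite{CV}, call two continuous functions on a closed symplectic manifold \emph{$C^0$-commuting} if they are uniform limits of smooth functions $F_i,G_i$ with $\|\{F_i,G_i\}\|\to0$. Allowing such pairs as approximants does not help.

\begin{corollary}\label{continuous}
On a closed symplectic manifold of dimension at least four, the pairs of Theorem \ref{necessity} are at distance $1$ from the set of $C^0$-commuting pairs.
\end{corollary}

\begin{proof}
Suppose that a $C^0$-commuting pair is at distance $d<1$, and let $(F_i,G_i)$ be as in the definition. Theorem \ref{necessity} gives $\liminf_i\|\{F_i,G_i\}\|\ge(1-d)^2\delta>0$, a contradiction.
\end{proof}

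\subsection{Tuples subject to relations}
As in the matrix problem, one may ask that a tuple also almost satisfies the relations defining a compact set.

\begin{definition}
A compact set $X\subset\R^k$ is {\bf Poisson stable over $M$} if for every $\varepsilon>0$ there is $\delta>0$ with the following property. Each smooth $\Phi\colon M\to\R^k$ with $\br(\Phi)\le\delta$, all of whose values lie within $\delta$ of $X$, satisfies $\|\Phi-\Psi\|\le\varepsilon$ for some commuting $\Psi$.
\end{definition}

\begin{theorem}\label{relations}
A finite CW-complex $X\subset\R^k$ is Poisson stable over a closed symplectic manifold $M$ if and only if $\dim M\le2$ or $\dim X\le1$.
\end{theorem}

\begin{proof}
The case $\dim M\le2$ follows from Theorem \ref{sufficiency}.

Let $\dim X\le1$ and $\varepsilon>0$. Cover $X$ by finitely many open sets $U_i\subset\R^k$ of diameter less than $\varepsilon$, no three of which meet. Choose points $x_i\in U_i$ and nonnegative functions $\psi_i\in C_c^\infty(U_i)$ whose sum is $1$ on an open neighbourhood $O$ of $X$. On $O$, the map $P=\sum_i\psi_ix_i$ moves points by at most $\varepsilon$. Locally it takes values in a line segment, so its derivative has rank at most one. Hence $P\circ\Phi$ is a commuting map within $\varepsilon$ of $\Phi$ whenever $\Phi$ takes values in $O$.

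Finally let $\dim M\ge4$ and $\dim X\ge2$. Choose a topological embedding $e\colon[-1,1]^2\to X$. By Tietze's theorem and smoothing, there is a smooth $P\colon\R^k\to\R^2$ with $\|P\circ e-\mathrm{id}\|\le1/4$. Choose $\varepsilon>0$ such that $|P(x)-P(x')|\le1/4$ whenever $x\in X$ and $|x-x'|\le2\varepsilon$.

Given $\delta\in(0,\varepsilon]$, choose a smooth $e'\colon\R^2\to\R^k$ that is within $\delta$ of $e$ on the square. By \eqref{chain}, we can choose a pair $\Phi$ as in Theorem \ref{necessity} such that $\br(e'\circ\Phi)\le\delta$. The values of $e'\circ\Phi$ lie within $\delta$ of $X$. If a commuting $\Psi$ were within $\varepsilon$ of $e'\circ\Phi$, then $P\circ\Psi$ would be a commuting pair within $1/2$ of $\Phi$. This contradicts Theorem \ref{necessity}.
\end{proof}

\subsection{A cohomological obstruction in dimension four}
In dimension four the analogy with \cite{ES} is closer still. The obstruction can be taken to be a class in the rational second cohomology of a closed subset, and Gromov's theorem is not needed.

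\begin{proposition}
Let $\dim M=4$, let $\delta>0$, and let $\Sigma$ be a closed orientable surface of genus two. There are $F,G\in C_c^\infty(M)$ of norm one with $\|\{F,G\}\|\le\delta$, and a subset $W'\cong\Sigma\times[-1,1]^2$ of $M$, such that no commuting pair is within distance less than $1$ of $(F,G)$ on $W'$.
\end{proposition}

\begin{proof}
Use coordinates $(t,s,x,y)$ on the cube of Lemma \ref{box}. Choose a smooth embedding $j\colon\Sigma\times(-3,3)\to(-7,7)^3$ into $(t,x,y)$-space. Put $h(j(\sigma,u))=\lambda(u)$, and $h=0$ elsewhere. Define
$$F=\lambda(s)\chi(t)\chi(x)\chi(y),\qquad G=h(t,x,y)\chi(s).$$
Since $\partial_xF=\partial_yF=0$ on the support of $G$, the bracket equals $a^{-1}(\partial_sF\,\partial_tG-\partial_tF\,\partial_sG)$. It is at most $\delta$ in absolute value for large $a$. Transport $F$ and $G$ to $M$ by Lemma \ref{box}. Let $W'\cong\Sigma\times[-1,1]^2$ be the set where $|s|\le1$ and $|u|\le1$.

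Suppose that $\Psi$ is commuting and is within $d<1$ of $(F,G)$ on $W'$. By Sard's theorem, $\Psi$ has a regular value $v$ with $|v|<1-d$. The straight-line homotopy from $\Psi$ to $(s,u)$ misses $v$ on $\partial W'$. So $Z=\Psi^{-1}(v)\cap W'$ is a closed oriented surface, homologous in $W'$ to $\Sigma\times\{v\}$. In particular, the generator $\xi$ of $H^2(W';\Q)$ is nonzero on $Z$.

The Hamiltonian vector field of the first component of $\Psi$ is tangent to $Z$ and has no zeros there. So each component $T$ of $Z$ is a torus. The restriction map $H^1(W';\Q)\to H^1(T;\Q)$ goes from dimension four to dimension two, so it kills some nonzero class $\zeta$. Poincar\'e duality on $\Sigma$ gives $\zeta'$ with $\xi=\zeta\cup\zeta'$. Hence $\xi$ vanishes on every component of $Z$, a contradiction.
\end{proof}

\end{document}
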